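# Proof of the D-concurrence bounds for all bipartite states, with application to noisy pair coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known D-concurrence bounds for pair coherent states rest on the inequality $D^2(\rho)\ge\det(I-\rho_A)-\det(I-\rho)$, which Ma and Zhang proposed on numerical evidence. We prove it for every bipartite state, in finite or infinite dimension. We then obtain explicit bounds for pair coherent states of any charge under photon loss, a stronger bound under phase noise, and the exact D-concurrence of a family of mixed pair coherent states.

## 1 Introduction

Entanglement is a basic resource of quantum information, but the entanglement of a mixed state is hard to compute. Measures such as the concurrence $C$ [1] involve a minimization over all pure-state decompositions, so bounds that depend only on spectra are useful. Nielsen and Kempe [2] showed that a separable state is majorized by its marginals. Mintert and Buchleitner [3] proved the quantitative bound $C^2(\rho)\ge2(\mathrm{Tr}\rho^2-\mathrm{Tr}\rho_A^2)$.

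Ma and Zhang [4] introduced the D-concurrence $D$ and stated that
$$\det(I-\rho_A)-\det(I-\rho)\le D^2(\rho)\le\det(I-\rho_A).\tag{1-1}$$
They derived the lower bound for separable states from [2]. For entangled states they supported it by numerical experiments, and to our knowledge no proof has appeared. Salimi and Mohammadzade [5] evaluated both sides of (1-1) for the pair coherent state [6] of charge zero. That state is pure, so $\det(I-\rho)=0$ and the two bounds reduce to the definition of $D$. The content of (1-1) lies in mixed states.

The aim of this paper is to prove (1-1) for all states and to apply it to mixed pair coherent states. The proof uses the term-by-term comparison of purities from [3] and, in the spirit of [7], a splitting into two-level contributions. Its main new ingredients are a variational formula for $\det(I-\sigma)$ and a determinant inequality that holds for every decomposition of $\rho$.

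Sec. 2 describes the pair coherent state and two kinds of noise. Sec. 3 proves (1-1) and evaluates the bounds. Sec. 4 concludes.

## 2 Pair coherent state: phase noise and photon loss

For $\zeta\neq0$ and an integer charge $q\ge0$, the pair coherent state is
$$|\zeta,q\rangle=\sum_{n\ge0}C_n|n+q,n\rangle,\qquad C_n=\frac{N_q\,\zeta^n}{\sqrt{n!\,(n+q)!}},\qquad N_q^{-2}=|\zeta|^{-q}I_q(2|\zeta|),\tag{2-2}$$
where $I_q$ is a modified Bessel function. Its reduced state has eigenvalues $\nu_n=|C_n|^2$, and we put $\Pi=\prod_n(1-\nu_n)$. The entanglement of the pure state was studied in [8], and its relative entropy of entanglement under phase damping in [9].

**Phase noise**

Random phase shifts produce the state
$$\rho_g=\sum_{m,n}g_{mn}C_mC_n^*\,|m+q,m\rangle\langle n+q,n|,\tag{2-3}$$
where $g$ is positive semidefinite with unit diagonal. Phase damping corresponds to $g_{mn}=e^{-\gamma(m-n)^2/2}$.

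**Photon loss**

Let mode $B$ pass through a pure-loss channel of transmissivity $0<\tau\le1$, and call the output $\rho_\tau$. The branch in which $k$ photons are lost has charge $q+k$, so different branches are orthogonal. The eigenvalues of $\rho_\tau$ are therefore
$$P_k=\sum_{n\ge k}\nu_n\binom nk\tau^{n-k}(1-\tau)^k=N_q^2\,\frac{[(1-\tau)|\zeta|^2]^k}{k!}\,\frac{I_{q+k}(2\sqrt\tau|\zeta|)}{(\sqrt\tau|\zeta|)^{q+k}}.\tag{2-4}$$
Neither kind of noise changes $\rho_A$.

## 3 D-concurrence

Write $f(\sigma)=\det(I-\sigma)$, which is a Fredholm determinant in infinite dimension. For a decomposition $\rho=\sum_jp_j|\psi_j\rangle\langle\psi_j|$ with marginals $\sigma_j=\mathrm{Tr}_B|\psi_j\rangle\langle\psi_j|$, put
$$D(\psi_j)=\sqrt{f(\sigma_j)},\qquad\bar D=\sum_jp_jD(\psi_j),\qquad D(\rho)=\inf\bar D.\tag{3-5}$$
The infimum runs over all finite or countable decompositions. We will bound $\bar D$ for each of them. Until the end of the proof, the dimensions and the decomposition are finite.

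Let $e_k$ denote the elementary symmetric polynomials of a nonnegative vector, or of the eigenvalues of a positive matrix. We use the elementary estimate and Newton's inequality
$$(k+1)e_{k+1}\le e_1e_k,\qquad(k+1)e_{k-1}e_{k+1}\le k\,e_k^2.\tag{3-6}$$
When $e_1\le1$, the first of these shows that the partial sums of $\prod_a(1-x_a)=1-e_1+e_2-\cdots$ are alternately upper and lower bounds. We also use the fact that $\sqrt{e_2}$ and $e_3/e_2$ are concave on nonnegative vectors with $e_2>0$ [10].

If $\rho_A$ is pure, every term of (1-1) other than $\det(I-\rho)$ vanishes and there is nothing to prove. So let $\rho_A$ have eigenvalues $1>\mu_1\ge\mu_2\ge\cdots$ and eigenvectors $|a\rangle$. Put
$$f_A=f(\rho_A),\qquad R=(I-\rho_A)^{-1},\qquad R_a=\frac1{1-\mu_a},\qquad m_k=e_k(\rho_A),\qquad r=\frac{m_3}{m_2}.$$
By (3-6),
$$m_2\le\tfrac12,\qquad r\le\tfrac13,\qquad f_A\le m_2-m_3+m_4\le m_2\left(1-\tfrac34r\right).\tag{3-7}$$

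**Calculation of the upper bound**

This bound is due to [4]. It requires the concavity of $f$ on states, which we verify here. Let $\sigma$ be a state that is not pure, and let $H$ be traceless and Hermitian. Put $N=I-\sigma$ and $K=N^{-1/2}HN^{-1/2}$. The second derivative of $f$ along $H$ is $f(\sigma)[(\mathrm{Tr}K)^2-\mathrm{Tr}K^2]$. Since $\mathrm{Tr}KN=0$, we have $(\mathrm{Tr}K)^2=(\mathrm{Tr}K\sigma)^2\le\mathrm{Tr}K^2$. Hence $f$ is concave, and
$$\bar D^2\le\sum_jp_jf(\sigma_j)\le f_A.\tag{3-8}$$

**Calculation of the lower bound**

After two lemmas, Step 1 treats states with small $f(\rho)$. Steps 2 and 3 treat weakly entangled states, and Step 4 shows that these two ranges cover everything.

**Lemma 1.** *Let $\sigma$ and $\omega$ be states, with $\omega$ not pure. Then*
$$f(\sigma)\ge f(\omega)\,\mathrm{Tr}\big[(I-\omega)^{-1}\sigma(I-\sigma)\big],\tag{3-9}$$
*with equality at $\omega=\sigma$.*

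*Proof.* If $\sigma$ is pure, both sides vanish. Otherwise put $S=\sigma(I-\sigma)\neq0$ and
$$F(N)=\log\det N+\log\mathrm{Tr}(N^{-1}S),\qquad N>0.$$
The function $F$ is concave. This is an instance of Gårding's theorem on hyperbolic polynomials [11], and it can be checked directly. For Hermitian $H$, let $k_a$ be the eigenvalues of $N^{-1/2}HN^{-1/2}$. In the same eigenbasis, let $\pi_a$ be the diagonal entries of $N^{-1/2}SN^{-1/2}$, normalized to sum to one. Then, along $H$,
$$-F''=\sum_a(1-2\pi_a)k_a^2+\Big(\sum_a\pi_ak_a\Big)^2\ge\sum_{a<b}(\pi_bk_a+\pi_ak_b)^2\ge0,$$
because $(1-\pi_a)^2\ge\sum_{b\ne a}\pi_b^2$.

At $N=I-\sigma$ we have $N^{-1}S=\sigma$, so the first derivative along $H$ is $\mathrm{Tr}[(I-\sigma)N^{-1}H]=\mathrm{Tr}H$. Thus $I-\sigma$ maximizes $F$ among matrices of the same trace, and the maximum is $\log f(\sigma)$. ∎

For a vector $v=\sum_a|a\rangle\otimes v_a$ with marginal $v_A=\mathrm{Tr}_B|v\rangle\langle v|$, define
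$$c_{ab}(v)=\|v_a\wedge v_b\|=\big(\|v_a\|^2\|v_b\|^2-|\langle v_a|v_b\rangle|^2\big)^{1/2}.$$
Then $\sum_{b\ne a}c_{ab}^2(v)=\langle a|v_A(\mathrm{Tr}\,v_A-v_A)|a\rangle$. Lemma 1 with $\omega=\rho_A$ gives
$$D^2(\psi)\ge\sum_{a<b}W_{ab}\,c_{ab}^2(\psi),\qquad W_{ab}=f_A(R_a+R_b).\tag{3-10}$$
Put $y_{ab}=\sum_jp_jc_{ab}(\psi_j)$. The inequalities of Minkowski and Cauchy–Schwarz, and a direct summation, give respectively
$$\bar D^2\ge\sum_{a<b}W_{ab}y_{ab}^2,\qquad y_{ab}^2\le\mu_a\mu_b,\qquad\sum_{a<b}W_{ab}\mu_a\mu_b=f_A.\tag{3-11}$$

**Lemma 2.** *Let $\mathcal B(v,w)=|\langle v|w\rangle|^2-\mathrm{Tr}(v_Aw_A)$. Let $\hat v_a$ and $\hat w_a$ be the singular values of the coefficient matrices $\mathsf V$ and $\mathsf W$, in decreasing order. Then*
$$\mathcal B(v,w)\le2\sum_{a<b}c_{ab}(v)c_{ab}(w),\qquad\mathcal B(v,w)\le\sum_{a\ne b}\hat v_a\hat v_b\hat w_a\hat w_b.\tag{3-12}$$

*Proof.* With $N=\mathsf V^\dagger\mathsf W$ we have $\mathcal B=|\mathrm{Tr}N|^2-\mathrm{Tr}N^\dagger N$. The first bound follows from
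$$\mathcal B\le|(\mathrm{Tr}N)^2-\mathrm{Tr}N^2|=2\Big|\sum_{a<b}\langle v_a\wedge v_b|w_a\wedge w_b\rangle\Big|.$$
For the second, $\mathcal B\le2e_2(s)$, where $s$ lists the singular values of $N$. By Horn's inequality, $s$ is weakly log-majorized by $(\hat v_a\hat w_a)_a$ [12]. The function $e_2$ is symmetric, increasing, and convex in the logarithms of its arguments, so it preserves this order. ∎

**Step 1: states with small determinant**

Put $\alpha=\mu_1+\mu_2$, $\beta=\mu_1\mu_2$, $\eta_k=e_k(\mu_3,\mu_4,\dots)$ and $\eta=\eta_1=1-\alpha$. Then
$$m_2=\beta+\alpha\eta+\eta_2,\qquad m_3=\beta\eta+\alpha\eta_2+\eta_3.$$
Define $\Gamma=m_2-2m_3-\beta\eta$.

**Proposition 1.** *If $f(\rho)<\min\{\Gamma,\tfrac14\}$, then $f(\rho)\ge f_A-\bar D^2$.*

*Proof.* Let $\lambda=1-\delta$ be the largest eigenvalue of $\rho$. If $\lambda\le\frac12$, the spectrum of $\rho$ is majorized by $(\frac12,\frac12,0,\dots)$, and concavity gives $f(\rho)\ge\frac14$. Hence $\lambda>\frac12$.

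Add one unused level $c=0$ to system $A$, with $\mu_0=0$. Put $d_{ab}=\mu_a\mu_b-y_{ab}^2\ge0$ and $E=\sum_{a<b}d_{ab}$. Let $E_c$ be the same sum over the pairs that do not contain $c$. We bound $E$ in two ways.

First, Lemma 2 gives $\mathrm{Tr}\rho^2-\mathrm{Tr}\rho_A^2=\sum_{i,j}p_ip_j\mathcal B(\psi_i,\psi_j)\le2\sum_{a<b}y_{ab}^2$. That is,
$$E\le e_2(\rho).\tag{3-13}$$

Second, let $M$ be the real symmetric matrix with diagonal entries $\mu_a$ and off-diagonal entries $y_{ab}$, and let $\ell$ be its largest eigenvalue. For a unit vector $v$, Lemma 2 gives
$$\langle v|\rho|v\rangle\le\sum_{a,b}M_{ab}\|v_a\|\|v_b\|,$$
so $\lambda\le\ell$. Also $\ell\le1$, since $0\le M_{ab}\le\sqrt{\mu_a\mu_b}$.

Fix $c$, and delete row and column $c$ from $M$. For the same reason, the remaining matrix has largest eigenvalue $\ell'=1-\mu_c-\xi\ge0$ with $\xi\ge0$. Therefore
$$2E_c\le(1-\mu_c)^2-\ell'^2\le2\xi(1-\mu_c),$$
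which says that $\xi\ge R_cE_c$.

Let $\chi^2=\sum_{b\neq c}y_{cb}^2$. The number $\ell$ is at least $\max\{\mu_c,\ell'\}$, and at most the largest eigenvalue of $\begin{pmatrix}\mu_c&\chi\\\chi&\ell'\end{pmatrix}$. Hence $\chi^2\ge(\ell-\mu_c)(\ell-\ell')$, and
$$E-E_c=\mu_c(1-\mu_c)-\chi^2\le\ell(1-\ell)-(\ell-\mu_c)\xi.$$
Inserting $\xi\ge R_cE_c$ and using $\ell\ge\lambda>\frac12$, we obtain
$$E\le\ell(1-\ell)+(1-\ell)R_cE_c\le\delta(\lambda+R_cE_c).\tag{3-14}$$

We next show that, for every $c$,
$$f(\rho)\,(1+R_cE_c)\ge E.\tag{3-15}$$
If $\delta=0$, this follows from (3-14). Otherwise let $\lambda'$ list the remaining eigenvalues of $\rho$, and put $s=e_2(\lambda')/\delta\le\frac12$. Then $e_2(\rho)=\delta(\lambda+s)$, and (3-6) gives $e_3(\lambda')\le\frac23\delta s^2$. Thus
$$f(\rho)\ge\delta\left[\lambda+\delta s\left(1-\tfrac23s\right)\right]\ge\delta\left[\lambda+\frac{\delta s}{1+s}\right]=\delta\,\frac{\lambda+s}{1+s}.$$
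The last expression increases with $s$, so we may replace $s$ by $s'=\min\{s,R_cE_c\}$. Eqs. (3-13) and (3-14) give $\delta(\lambda+s')\ge E$, which proves (3-15).

Now put $k_0=\alpha\eta_2+\eta_3$ and $k_c=\mu_c^2$ for $c\ge1$. Since $\sum_c\mu_c^2(1-\mu_c)=m_2-3m_3$, we have $\sum_{c\ge0}k_c(1-\mu_c)=\Gamma$. Multiply (3-15) by $k_c(1-\mu_c)$, sum over $c$, and use $f(\rho)<\Gamma$. The result is
$$f(\rho)\ge E-\sum_ck_cE_c=\sum_{1\le a<b}\Big(1-k_0-\sum_{c\ne a,b}\mu_c^2\Big)d_{ab}.\tag{3-16}$$

We claim that each bracket is at least $W_{ab}$. For $\mu_a\ge\mu_b$,
$$f_A(R_a-R_b)=(\mu_a-\mu_b)\prod_{c\ne a,b}(1-\mu_c)\ge\mu_a^2-\mu_b^2.$$
So $f_AR_a-\mu_a^2$ increases with $\mu_a$, and it suffices to check the pair $(1,2)$. For that pair,
$$W_{12}=(1+\eta)\prod_{c\ge3}(1-\mu_c)\le(1+\eta)(1-\eta+\eta_2-\eta_3+\eta_4)\le1-\eta^2+(1+\eta)\eta_2-\eta_3,$$
where we used $\eta_4\le\eta\eta_3/4$ and $(1+\eta)(1-\eta/4)\ge1$. The right side equals $1-k_0-\sum_{c\ge3}\mu_c^2$, which proves the claim.

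By (3-11), $f(\rho)\ge\sum_{a<b}W_{ab}d_{ab}\ge f_A-\bar D^2$. ∎

**Step 2: a determinant inequality**

For a positive semidefinite matrix $X$ on $A$, define
$$\Delta(X)=\det(I+X)\big[1-\mathrm{Tr}\,X(I+X)^{-1}\big]=1-\sum_{k\ge2}(k-1)e_k(X).\tag{3-17}$$
Put $\tilde\sigma_j=R^{1/2}\sigma_jR^{1/2}$.

**Proposition 2.** *Let $u_j>0$ satisfy $\sum_jp_ju_j=1$, and suppose that $\Delta(\tilde\sigma_j/u_j)>0$ for all $j$. Then*
$$f(\rho)\ge f_A\prod_j\Delta(\tilde\sigma_j/u_j)^{p_ju_j}.\tag{3-18}$$

*Proof.* Put $\theta_j=p_ju_j$. For $0<t\le1$, define
$$R_t=(I-t\rho_A)^{-1},\qquad x_j=\sqrt{t/u_j}\;R_t^{1/2}\psi_j,\qquad X_j=(x_j)_A,\qquad K_j=(I+X_j)^{-1},\qquad n_j=\mathrm{Tr}X_jK_j.$$
Operators on $A$ act as the identity on $B$. The eigenvalues of $X_j$ are those of $(t/u_j)\sigma_j^{1/2}R_t\sigma_j^{1/2}$, so they do not decrease with $t$. The hypothesis says that $n_j<1$ at $t=1$, and hence $n_j<1$ for all $t$.

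It follows that $T_j=I+X_j-|x_j\rangle\langle x_j|$ is positive definite, with
$$T_j^{-1}=K_j+\frac{|w_j\rangle\langle w_j|}{1-n_j},\qquad w_j=K_jx_j.$$
Since $\sum_j\theta_jX_j=R_t-I$, we also have
$$R_t^{1/2}(I-t\rho)R_t^{1/2}=\sum_j\theta_jT_j>0.$$

Let $L(t)=\log\det(I-t\rho_A)-\log\det(I-t\rho)$. Operator convexity of the inverse gives
$$tL'(t)=t\,\mathrm{Tr}\rho(I-t\rho)^{-1}-t\,\mathrm{Tr}\rho_AR_t\le\sum_{i,j}\theta_i\theta_j\langle x_i|T_j^{-1}-I|x_i\rangle.$$
Put $Q_j=K_j-I+X_jK_j^2/(1-n_j)$. Since $(w_j)_A=X_jK_j^2$, this becomes
$$tL'(t)\le\sum_j\theta_j\mathrm{Tr}\,Q_j(R_t-I)+\sum_{i,j}\theta_i\theta_j\frac{\mathcal B(w_j,x_i)}{1-n_j}.\tag{3-19}$$

To bound the last sum, let $\hat x_j$ be the decreasing vector of singular values of $x_j$. The singular values of $w_j$ are $\hat w_{ja}=\hat x_{ja}/(1+\hat x_{ja}^2)$. They are in the same order, because $n_j<1$ implies $\hat x_{ja}\hat x_{jb}<1$ for $a\ne b$. Define the real symmetric matrices
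$$O_j=\hat x_j\hat x_j^{T}-\mathrm{diag}(\hat x_{ja}^2),\qquad G_j=(I-O_j)^{-1}=\mathrm{diag}\Big(\frac1{1+\hat x_{ja}^2}\Big)+\frac{\hat w_j\hat w_j^{T}}{1-n_j}>0.$$
The second bound of Lemma 2 says that $\mathcal B(w_j,x_i)/(1-n_j)\le\mathrm{Tr}\,G_jO_i$. Moreover,
$$\mathrm{Tr}(G_j-G_i)(O_j-O_i)=\mathrm{Tr}\,G_j(O_j-O_i)G_i(O_j-O_i)\ge0.$$
Averaging this with weights $\theta_i\theta_j$ gives
$$\sum_{i,j}\theta_i\theta_j\mathrm{Tr}\,G_jO_i\le\sum_j\theta_j\mathrm{Tr}\,G_jO_j=\sum_j\theta_j\mathrm{Tr}(G_j-I)=\sum_j\theta_j\mathrm{Tr}\,Q_j.$$
So (3-19) yields $tL'(t)\le\sum_j\theta_j\mathrm{Tr}\,Q_jR_t$.

The right side is an exact derivative. Indeed, $t\dot X_j=\frac12(R_tX_j+X_jR_t)$, and therefore
$$-t\frac{d}{dt}\log\Delta(X_j)=\mathrm{Tr}\Big[\Big(\frac{K_j^2}{1-n_j}-K_j\Big)t\dot X_j\Big]=\mathrm{Tr}\,Q_jR_t.$$
Both $L$ and $\log\Delta(X_j)$ vanish at $t=0$. Integrating up to $t=1$ gives (3-18). ∎

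**Step 3: weakly entangled states**

Put $\kappa=\min\{3r,\;m_2+m_3\}$. By (3-7), $m_2+m_3\le\frac23$, so $\kappa<1$.

**Proposition 3.** *If $\varepsilon>0$ and $\bar D^2/f_A<\varepsilon^2\le\kappa$, then $f(\rho)\ge f_A(1-\varepsilon^2)$.*

*Proof.* Fix $j$. Let $e=e_2(\tilde\sigma_j)$ and $z=e_3(\tilde\sigma_j)/e$, with $z=0$ if $e=0$. We first show that
$$\sqrt e+\varepsilon z\le D(\psi_j)/\sqrt{f_A}.\tag{3-20}$$
We may assume that $e>0$. Since $c_{ab}^2(R^{1/2}\psi)=R_aR_bc_{ab}^2(\psi)$, Eq. (3-10) reads
$$\frac{D^2(\psi_j)}{f_A}\ge\sum_{a<b}(2-\mu_a-\mu_b)\,c_{ab}^2(R^{1/2}\psi_j)=2e-\mathrm{Tr}\big[\rho_A\tilde\sigma_j(\mathrm{Tr}\tilde\sigma_j-\tilde\sigma_j)\big].$$
By von Neumann's trace inequality, the last trace is at most $\sum_a\mu_ax_a(e_1(x)-x_a)$ for a suitable ordering $x$ of the eigenvalues of $\tilde\sigma_j$. Also, $e-x_a(e_1(x)-x_a)=\partial e_3/\partial x_a$. Hence
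$$D^2(\psi_j)/f_A\ge e+\partial_\mu e_3(x),$$
where $\partial_\mu$ is the derivative in the direction $\mu$.

A concave function $\phi$ that is homogeneous of degree one satisfies $\partial_\mu\phi(x)\ge\phi(\mu)$. Applying this to $e_3/e_2$ and to $\sqrt{e_2}$ gives
$$\partial_\mu e_3=e\,\partial_\mu(e_3/e_2)+z\,\partial_\mu e_2\ge e\,r+2z\sqrt{e\,m_2}.$$
With $h=z/\sqrt e$, it therefore suffices to prove that
$$(1+\varepsilon h)^2\le1+r+2h\sqrt{m_2}.$$
By (3-6), $h\le\sqrt2/3$. From $\varepsilon^2\le3r$ we get $\varepsilon^2h^2\le\frac23r$. From $\varepsilon^2\le m_2(1+r)$ we get
$$2h(\varepsilon-\sqrt{m_2})\le h\sqrt{m_2}\,r\le\tfrac13r.$$
Adding these two estimates proves (3-20).

Now choose
$$u_j=1+\frac{D(\psi_j)-\bar D}{\varepsilon\sqrt{f_A}}.$$
Then $\sum_jp_ju_j=1$, and (3-20) gives $u_j>\sqrt e/\varepsilon+z$. By (3-6), $e_k(\tilde\sigma_j)\le e\,z^{k-2}$ for $k\ge2$. So
$$1-\Delta(\tilde\sigma_j/u_j)\le\sum_{k\ge2}(k-1)\frac{e\,z^{k-2}}{u_j^k}=\frac{e}{(u_j-z)^2}\le\varepsilon^2.$$
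Proposition 2 completes the proof. ∎

**Step 4: the two ranges cover all states**

We claim that
$$f_A(1-\kappa)\le\min\{\Gamma,\tfrac14\}.\tag{3-21}$$
There are two values of $\kappa$ to consider. For the first,
$$f_A(1-3r)\le m_2-3m_3=\sum_a\mu_a^2(1-\mu_a)\le\tfrac14,$$
and $m_2-3m_3\le\Gamma$ because $\beta\eta\le m_3$.

For the second, $f_A(1-m_2-m_3)\le m_2(1-m_2)\le\frac14$. Since $(1+r)(1-\frac34r)\ge1$ for $0\le r\le\frac13$, Eq. (3-7) also gives
$$f_A(1-m_2-m_3)\le m_2-\tfrac34m_3-m_2^2.$$
This is at most $\Gamma$ provided that $m_2^2\ge\frac54m_3+\beta\eta$. Using $\alpha+\eta=1$, we expand
$$\begin{aligned}m_2^2-(\alpha+\eta)\left(\tfrac54m_3+\beta\eta\right)={}&\beta^2-\tfrac14\alpha\beta\eta+\alpha^2\eta^2-\tfrac94\beta\eta^2-\left(\tfrac54\alpha^2-2\beta\right)\eta_2\\&+\alpha\left(\tfrac34\eta\eta_2-\tfrac54\eta_3\right)+\left(\eta_2^2-\tfrac54\eta\eta_3\right).\end{aligned}$$
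Both terms on the second line are nonnegative by (3-6). Since $\eta_2\le\eta^2/2$ and $\beta\le\alpha^2/4$, the first line is at least
$$\beta^2-\tfrac14\alpha\beta\eta+\tfrac38\alpha^2\eta^2-\tfrac54\beta\eta^2\ge\beta^2-\tfrac14\alpha\beta\eta+\tfrac1{16}\alpha^2\eta^2\ge\left(\beta-\tfrac14\alpha\eta\right)^2.$$
This proves (3-21).

Suppose now that $f(\rho)<f_A-\bar D^2$. Proposition 1 and (3-21) force $f(\rho)\ge f_A(1-\kappa)$. We can then choose $\varepsilon>0$ with
$$\bar D^2/f_A<\varepsilon^2<1-f(\rho)/f_A\le\kappa.$$
Proposition 3 gives $f(\rho)\ge f_A(1-\varepsilon^2)>f(\rho)$, a contradiction. Hence $\bar D^2\ge f_A-f(\rho)$.

In infinite dimension, or for a countable decomposition, keep the first $n$ vectors $\psi_j$. Project them onto the first $n$ levels of each subsystem, discard any that vanish, and renormalize. The resulting states and their marginals converge in trace norm, and $f$ is continuous in that norm [13]. Since $0\le D(\psi)\le1$, the averages $\bar D$ converge too. Both bounds therefore pass to the limit. Taking the infimum over decompositions gives the main result.

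**Theorem.** *Every state $\rho$ on a tensor product of two separable Hilbert spaces satisfies*
$$\det(I-\rho_A)-\det(I-\rho)\le D^2(\rho)\le\det(I-\rho_A).\tag{3-22}$$

Both bounds are attained by every pure state, so neither can be improved by a constant factor. By (3-7), $D\le C/2$, where $C$ is the convex roof of $2\sqrt{e_2(\sigma)}$. Thus the usual concurrence satisfies, in every dimension,
$$C^2(\rho)\ge4\big[\det(I-\rho_A)-\det(I-\rho)\big].$$
When $A$ is a qubit, this is at least as strong as the bound of [3], because then $f_A=e_2(\rho_A)$, while $f(\rho)\le e_2(\rho)$.

**Bounds for noisy pair coherent states**

For photon loss, Eqs. (2-4) and (3-22) give
$$\Pi-\prod_{k\ge0}(1-P_k)\le D^2(\rho_\tau)\le\Pi.\tag{3-23}$$
At $\tau=1$ we have $P_0=1$, so $D(|\zeta,q\rangle)=\sqrt\Pi$. The case $q=0$, $\tau=1$ is the one treated in [5].

For phase noise we can do better than (3-22). Every vector in a decomposition of $\rho_g$ lies in the span of the states $|n+q,n\rangle$. The triangle inequality then gives $y_{mn}\ge|g_{mn}|\sqrt{\nu_m\nu_n}$. Lemma 1, and with it (3-11), extends to infinite dimension by truncation. Hence
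$$\Pi\sum_{m\ne n}\frac{|g_{mn}|^2\,\nu_m\nu_n}{1-\nu_m}\le D^2(\rho_g)\le\Pi.\tag{3-24}$$
This lower bound is never smaller than $\Pi-f(\rho_g)$. To see this, apply Lemma 1 with $\sigma=(g_{mn}C_mC_n^*)$ and $\omega=\mathrm{diag}(\nu_n)$.

Finally, let the phase of $\zeta$ be completely randomized with probability $1-s$. The state is
$$\rho_s=s|\zeta,q\rangle\langle\zeta,q|+(1-s)\sum_n\nu_n|n+q,n\rangle\langle n+q,n|,\qquad0\le s\le1.$$
Here $g_{mn}=s$ for $m\ne n$, so the left side of (3-24) equals $s^2\Pi$. The displayed decomposition attains this value, and therefore
$$D(\rho_s)=s\prod_{n\ge0}\left(1-\frac{|\zeta|^{2n+q}}{n!\,(n+q)!\,I_q(2|\zeta|)}\right)^{1/2}.\tag{3-25}$$

## 4 Conclusion

We have proved the Ma–Zhang lower bound on the D-concurrence for all bipartite states, including continuous-variable states. For pair coherent states, this extends the calculation of [5] from the pure state of charge zero to any charge and to arbitrary noise. We evaluated the bounds under photon loss, strengthened the lower bound under phase noise, and found the exact value under partial phase randomization.
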